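# Scaling law and superconvergence of the Collins fragmentation energy correlator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Collins fragmentation energy correlator (FEC) governs transverse-spin asymmetries in $e^+e^-$, $ep$ and $pp$ collisions, but its dependence on the energy-flow scale $\Lambda_F$ has so far been modeled. We derive this dependence in the perturbative region. For any number of colors $N_c$, we obtain the renormalized relation to the Collins function and the complete $O(\alpha_s)$ twist-3 tail. At large $N_c$, we resum the leading logarithms with the full quark-gluon mixing. The $z^n$ moment of the accumulated transverse momentum flow scales as $(\ln\Lambda_F)^{\nu_n}$, with $\nu_n=\frac{3}{11}\frac{2-n}{n+1}$. For $n>2$ it therefore obeys a superconvergence sum rule, and the weighted asymmetry must change sign as a function of $\Lambda_F$.

---

*Introduction.*—Energy correlators [1] owe much of their predictive power to their small-angle scaling, which is set by a calculable anomalous dimension [2,3]; see Ref. [4] for a review. The FEC [5–7] extends these observables to the energy flow around an identified hadron. Its unpolarized component has been matched onto ordinary fragmentation functions and resummed [7].

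Cao *et al.* [8] recently showed that the same FECs describe $e^+e^-$, $ep$ and $pp$ collisions, and proposed the chiral-odd component, the Collins FEC, as a probe of chiral symmetry breaking. Their predictions use a model with a fixed sign in $\Lambda_F$. Its normalization comes from an unrenormalized relation to the Collins function [9], and its falloff is borrowed from a fit of the unpolarized FEC. They give one term of the perturbative tail and leave the others open.

The obstacle is twist-3 mixing. The large-momentum tails of the Collins and interference fragmentation functions involve three-parton correlators [10,11], so the first moment of the Collins function has no closed evolution equation [12,13]. Fits usually discard the three-parton terms [14]. At large $N_c$, certain twist-3 parton distributions do evolve autonomously [15,16], and they occupy the lowest levels of the spectrum [17]. Belitsky found analogous closed equations for T-even fragmentation functions [18]. These results do not determine the Collins moment, which is T-odd and is not one of the autonomous combinations.

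In this Letter, we show that the large-$N_c$ evolution kernel of the T-odd quark-gluon correlator is positive off the diagonal and has a positive left eigenfunction. This identifies the dominant anomalous dimension and gives an explicit spectral gap. A scaling law for the Collins FEC follows, with no model for the shape of the three-parton input. As in Ref. [8], we take collinear factorization for granted, both for the cross sections and for the FEC at large $\Lambda_F$. Derivations are given in the Supplemental Material (SM).

*Definitions.*—We use the conventions of Ref. [8] with massless quarks. A hadron $h$ carries a fraction $z$ of the quark momentum. Every other particle $j$ is counted with weight $p_j^+/p_h^+$ at the position $\boldsymbol\Lambda_j=p_h^+\boldsymbol p_{jT}/p_j^+$, with transverse components taken relative to $h$. For massless particles, $|\boldsymbol\Lambda_j|=\sqrt2p_h^+\tan(\theta_j/2)$. The Collins FEC $\mathcal H(z,\Lambda_F^2;\mu)$ is the part of this distribution correlated with the transverse spin of the quark. It evolves in $\mu$ with the transversity kernel

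$$\delta P(u)=C_F\left[\frac{2u}{(1-u)_+}+\frac32\delta(1-u)\right],$$

and we denote the corresponding evolution operator by $U(\mu,\mu')$. The spin-dependent transverse momentum flowing inside the radius $\Lambda_F$ is measured by

$$\mathcal M(z,\Lambda_F;\mu)=\int_0^{\Lambda_F^2}d\lambda^2\,\lambda\,\mathcal H(z,\lambda^2;\mu).\tag{1}$$

We need three twist-3 functions, normalized as in Ref. [19]: the Collins moment $C(z)\equiv H_1^{\perp(1)}(z)$, the two-quark function $H(z)$, and the quark-gluon function

$$\varphi(z,b)=\frac1b\,\mathrm{Im}\,\hat H_{FU}(z,z/\bar b),\qquad \bar b=1-b .$$

Here $b$ is the gluon's share of the quark-gluon momentum. The equation of motion and the Lorentz invariance relation [19] read

$$\frac Hz=-2C+2\int_0^1db\,\varphi,\qquad \frac Hz=-\Big(1-z\frac{d}{dz}\Big)C-2\int_0^1db\,\frac{\varphi}{b}.\tag{2}$$

For $X=C,\varphi,\mathcal H,\mathcal M$ we write $X_n=\int_0^1dz\,z^nX$, and we set $H_n=\int_0^1dz\,z^{n-1}H$. Throughout, $n>0$ is real and such that $\int dz\,db\,z^n|\varphi|/b$ is finite at a reference scale $\mu_0$. Solving Eq. (2) for the moments gives

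$$C_n=-\frac2n\int_0^1 db\,\Big(1+\frac1b\Big)\varphi_n,\qquad H_n=\frac2n\int_0^1 db\;w_n\varphi_n,\qquad w_n(b)=n+2+\frac2b .\tag{3}$$

*Matching of the Collins FEC.*—Transverse momentum conservation gives $\mathcal M(z,\infty)=-m_hC(z)/\pi$ for the bare functions [5,6]. We show in SM I that the renormalized relation is

$$\mathcal M(\Lambda_F;\mu)=-\frac{m_h}{\pi}\,U(\mu,\Lambda_F)\otimes\Big[C(\Lambda_F)+O\big(\alpha_s(\Lambda_F)\big)\Big],\tag{4}$$

up to powers of $\Lambda_{\rm QCD}/\Lambda_F$. Thus the relation used in Ref. [8] holds at leading order if the integral is stopped at $\Lambda_F=\mu$. Similar cutoff relations are known for transverse-momentum-dependent distributions [20,21].

Differentiating Eq. (4) shows that the tail of the FEC is the difference between the evolution of $C$ and transversity evolution. With the one-loop evolution of $C$ [12,13], we obtain at $\mu=\Lambda_F$

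$$\Lambda_F^3\mathcal H=-\frac{m_h\alpha_s}{2\pi^2}\int_z^1\frac{du}{u}\Big\{2C_F\,C(\tfrac zu)+\int_0^1db\,\big[R\,\varphi(\tfrac zu,b)+R_G\,G(\tfrac zu,b)\big]\Big\},\tag{5}$$

$$R=N_c\Big[\frac2b-u-\frac{u^2}{1-u\bar b}\Big]+\frac{1-ub}{N_c\,\bar b},\qquad R_G=-\frac{C_F}{N_c}\frac{(1-u)^2}{\bar b\,(1-ub)} .$$

The function $G$, defined in SM I, describes interference between a $q\bar q$ pair and a gluon. The first term is the one given in Ref. [8], whose $\hat H$ equals $-2zm_hC$. The other terms complete the matching at this order for any $N_c$.

*Scaling law.*—We now work at leading-logarithmic accuracy and take $N_c\to\infty$ at fixed flavor number. Define

$$\tau=\frac{N_c}{\beta_0}\ln r,\qquad r=\frac{\alpha_s(\mu_0)}{\alpha_s(\Lambda_F)},\qquad \frac{N_c}{\beta_0}=\frac3{11}.$$

In this limit $G$ decouples [13], and $\varphi_n$ obeys

$$\partial_\tau\varphi_n(b)=\int_0^1db'\,k_n(b,b')\,\varphi_n(b')-\Big[\ln\frac{\bar b\,b^2}{\delta^4}-\frac32\Big]\varphi_n(b).\tag{6}$$

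With $u=\bar b/\bar b'$, the kernel is (SM II)

$$\begin{aligned}k_n(b,b')={}&\theta(b'-b)\frac{b}{b'}\Big[\frac1{b'-b}+1+b'\Big]+\theta(b-b')\frac{ub'}{b}\Big[\frac1{b-b'}+1+b\Big]\\&+\theta(b-b')\frac{u^n}{b-b'}\Big[\frac b{b'}+\frac{u^3b'}{b}\Big]\\&+\bar b^{\,n}\frac b{b'}\Big[1+b'+\frac{\bar b}{1-\bar b\bar b'}\Big].\end{aligned}\tag{7}$$

We call the three lines the uncut, direct and crossed terms. The soft regulator $\delta\to0$ imposes $|b-b'|>\delta$ in the first line and $1-u>\delta$ in the second.

Every term of Eq. (7) is nonnegative. This is special to the T-odd sector, since the crossed term has the opposite sign for the T-even correlator. Moreover, the positive weight $w_n$ of Eq. (3) is an exact left eigenfunction (SM III), with eigenvalue

$$\gamma_n=\frac12+\frac1{n+1}-2S_n,\qquad S_n=\psi(n+1)+\gamma_E.\tag{8}$$

Hence $H_n$ evolves autonomously. Its anomalous dimension equals the one found in Ref. [18] for the T-even function of a longitudinally polarized hadron.

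Together, these two facts turn Eq. (6) into the master equation of a Markov process in $b$. We prove in SM III that this process relaxes to a unique equilibrium at a rate of at least

$$\Delta_n=\frac{6}{(n+1)(n+4)} .$$

Thus $\gamma_n$ also controls the Collins moment at large scales, although $C_n$ satisfies no closed equation.

In the same units, the transversity eigenvalue is $\gamma_n^T=\frac32-2S_{n+1}$, so $\gamma_n-\gamma_n^T=(2-n)/(n+1)$. Equation (4) then gives our main result,

$$\boxed{\;\mathcal M_n(\Lambda_F;\mu)=\frac{m_h}{\pi}\,U_n(\mu,\mu_0)\;r^{\nu_n}\Big[c_nH_n(\mu_0)+O\big(r^{-3\Delta_n/11}\big)\Big],\qquad \nu_n=\frac3{11}\,\frac{2-n}{n+1}.\;}\tag{9}$$

The number $c_n$ depends only on the kernel and satisfies

$$\frac{2}{n+4}\le c_n\le\frac12 .\tag{10}$$

The three-parton input therefore survives only through the two-quark function $H=\tilde H-2zC$, both parts of which are already fitted to data [22].

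The spectrum obeys the corresponding differential law. If $H_n(\mu_0)\neq0$, then

$$\mathcal R_n\equiv\frac{4\pi}{N_c\alpha_s(\Lambda_F)}\,\frac{\Lambda_F^3\mathcal H_n}{\mathcal M_n}\;\longrightarrow\;\frac{2-n}{n+1}\qquad(\Lambda_F\to\infty).\tag{11}$$

Keeping only the first term of Eq. (5) would give $2/(n+1)$. The three-parton terms thus change the exponent at leading order, and reverse its sign for $n>2$.

*Superconvergence.*—For $n<2$ and $H_n\neq0$, the flow $\mathcal M_n$ grows without bound. At $n=2$ it has the finite limit $(m_h/\pi)\,c_2H_2(\mu)$. For $n>2$, Eq. (9) gives

$$\int_0^\infty d\Lambda_F^2\,\Lambda_F\,\mathcal H_n(\Lambda_F^2;\mu)=0 .\tag{12}$$

Unless it vanishes identically, $\mathcal H_n$ must then change sign as a function of $\Lambda_F$. Evolution in $\mu$ only multiplies $\mathcal H_n$ by a constant. Its zeros therefore define chiral-odd scales that are independent of both $\mu$ and any parametrization.

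There is also a consequence at fixed $z$. Suppose that $\int dz\,z^{n}\int d\Lambda_F^2\,\Lambda_F|\mathcal H|$ is finite for some $n$, as it is in the model of Ref. [8]. Then all sufficiently high moments of $\mathcal M(z,\infty)$ vanish, so $\mathcal M(z,\infty)=0$ for almost every $z$. No integrable model with a fixed sign in $\Lambda_F$ can satisfy this condition.

*Universality.*—Weight the hadron by $z^n$ in $ep$ or $e^+e^-$ collisions, or by $p_{hT}^n$ at fixed rapidity in $pp$ collisions. We take $n$ large enough to suppress hadron momenta below $\Lambda_F$, where factorization fails. Collinear fragmentation rescales the parton momentum by $z$ and preserves its direction. The convolution in each spin-dependent structure function $V_i$ of Ref. [8] therefore becomes a product,

$$V_{i,n}(\Lambda_F^2)=\sum_q a^{i}_{q,n}(\mu)\,\mathcal H_{q,n}(\Lambda_F^2;\mu),\qquad i=ee,\ ep,\ pp,\tag{13}$$

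at any order in the hard scattering. The coefficients do not depend on $\Lambda_F$. At leading order, $a^{ep}_{q,n}\propto e_q^2h_q(x_B)$, while $a^{ee}_{q,n}$ is proportional to $e_q^2$ times the Collins FEC of the recoiling hadron. For $pp$ collisions,

$$a^{pp}_{q,n}\propto\sum_{j,l}\int\frac{dx_1dx_2}{x_1^2x_2^2}\,h_j(x_1)f_l(x_2)\,T_{jlq}(\hat y)\Big(\frac{\sqrt{x_1x_2s}}{2\cosh\hat y}\Big)^{n+2}.$$

Here $h_j$ and $f_l$ are the transversity and unpolarized distributions, $\hat y$ is the partonic rapidity, and $T$ is the spin-transfer coefficient of Ref. [8].

The kernel (7) is flavor independent, so our results apply to the flavor combination in Eq. (13). In particular, $\mathcal R_n$ can be formed directly from the measured $V_{i,n}$, for $\Lambda_F$ well below the hard scale. Its limit (11) is independent of the process, the hadron species and the transversity distribution.

*Collins FEC asymmetry at finite scales.*—The approach to Eq. (11) is logarithmic, and present colliders need not be close to the limit. A finite-scale prediction follows from one more assumption: that $\varphi_n(b)$ has a single sign in $b$ at $\mu_0$, for the measured flavor combination. Evolution preserves this property, and at every perturbative $\Lambda_F\ge\mu_0$ we find (SM III)

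$$\frac{2(1-n)}{n+1}\;\le\;\mathcal R_n\;\le\;\frac{2-n}{n+1}+\frac{n(2n+5)}{2(n+2)(n+3)} .\tag{14}$$

For example, $0\le\mathcal R_1\le19/24$ and $-1\le\mathcal R_3\le3/10$. The two-parton value $2/(n+1)$ lies above this band for every $n>0$.

Equation (12) does not say where the sign change occurs. A negative $\mathcal R_n$ measured at any scale would, however, establish a sign change below that scale.

*Summary and prospects.*—We have derived the perturbative $\Lambda_F$ dependence of the Collins FEC. The renormalized moment relation (4) and the complete leading tail (5) hold for any $N_c$. The scaling law (9) and the sum rule (12) are leading-logarithmic results at large $N_c$, and they apply to all three collision systems. At $N_c=3$, subleading color terms may shift the exponent and the critical value $n=2$. We have not computed these shifts, whose analogues for parton distributions are known [23]. Equation (4) also shows that an FEC spectrum at one hard scale measures the evolution of the Collins moment, including the three-parton terms usually dropped in fits.

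---

## Supplemental Material

### I. Renormalized moment relation and matching

Work in $d=4-2\epsilon$ dimensions with $\epsilon>0$. In each final state, $\sum_j(p_j^+/p_h^+)\boldsymbol\Lambda_j$ equals the transverse momentum of the quark. The bare flow inside $\Lambda_F$ is therefore $-m_hC^B/\pi$ minus the flow outside.

For $\Lambda_F\gg\Lambda_{\rm QCD}$, the outside flow factorizes onto the bare T-odd, chiral-odd twist-3 functions, collectively denoted by $O^B$. At least one hard emission is required, so dimensional analysis gives

$$\frac{d\mathcal M^B}{d\ln\Lambda_F^2}=-\frac{m_h}\pi\sum_{l\ge1}\big(\alpha_s^B\Lambda_F^{-2\epsilon}\big)^l\,K_l(\epsilon)\otimes O^B,$$

up to power corrections. Each term can be integrated to infinity, which yields

$$\mathcal M^B(\Lambda_F)=-\frac{m_h}{\pi}\Big[C^B-\sum_{l\ge1}\frac{\big(\alpha_s^B\Lambda_F^{-2\epsilon}\big)^l}{l\epsilon}\,K_l(\epsilon)\otimes O^B\Big].\tag{S1}$$

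Now apply the transversity renormalization factor, which makes the left side finite [6,8], and express $\alpha_s^B$ and $O^B$ through renormalized quantities. The coefficient of $O(\mu)$ must then be finite. At zeroth order it selects $C$, and it depends on the scales only through $\alpha_s(\mu)$ and $\ln(\Lambda_F/\mu)$. Setting $\mu=\Lambda_F$ and evolving with $U$ proves Eq. (4).

The logarithmic derivative of the $O(\alpha_s)$ term in Eq. (4) is $O(\alpha_s^2)$. Differentiating at fixed $\mu$ and then setting $\mu=\Lambda_F$ thus gives

$$\Lambda_F^3\mathcal H=-\frac{m_h}{\pi}\Big[\frac{dC}{d\ln\Lambda_F^2}-\frac{\alpha_s}{2\pi}\,\delta P\otimes C\Big]+O(\alpha_s^2).\tag{S2}$$

The evolution of $C$ is given in Eq. (14) of Ref. [13]. The function $\hat e_\partial$ used there equals $\zeta C$ for a constant $\zeta$, and comparing equations of motion gives $\mathrm{Im}\,\hat E_F(z/\bar b,z)=-2\zeta b\,\varphi(z,b)$. We define $G(z,b)=\mathrm{Im}\,\hat E_G(z/\bar b,z)/\zeta$. With $\xi_2=u$ and $\xi_1=u\bar b$, that equation reads

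$$\frac{dC}{d\ln\mu^2}=\frac{\alpha_s}{2\pi}\int_z^1\frac{du}u\Big\{C_F\Big[\frac{2}{(1-u)_+}+\frac32\delta(1-u)\Big]C+\int_0^1db\,\big[R\varphi+R_GG\big]\Big\},\tag{S3}$$

with all functions on the right evaluated at $z/u$. Subtracting $\delta P$ leaves $2C_F$ in the first term, which proves Eq. (5).

### II. The large-$N_c$ kernel

The uncut term of Eq. (7) and the self-energy term of Eq. (6) are those of the known one-loop kernel [13], rewritten in our variables. Our argument depends on the signs of the two real-emission terms, so we derive these directly.

In light-cone gauge, let $k=k^1+ik^2$, and let $A,\bar A$ be the corresponding transverse gluon fields with the coupling absorbed. Normalize $p^\pm$ so that $p^+p^-=|k|^2$ on shell. The positive-helicity quark field obeys

$$(p^-+A^-)\chi_+=(\bar k+\bar A)\frac1{p^+}(k+A)\chi_+,\qquad A^-=\frac{\bar kA+k\bar A}{p^+}+\frac{[\bar A,p^+A]+[A,p^+\bar A]}{(p^+)^2}.\tag{S4}$$

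The quark-gluon correlator is

$$\Phi=\sum_X\langle0|\bar A\chi_-|hX\rangle\langle hX|\chi_+^\dagger|0\rangle .$$

A transverse reflection acts as $\chi_\pm\to\pm\chi_\mp$ and $A\leftrightarrow\bar A$. The correlator with $\bar A$ replaced by $\bar k$, which is the Collins moment, is therefore purely imaginary. It follows from Eq. (2) that $\varphi\propto\mathrm{Im}\,\Phi$.

Let a hard gluon have plus momentum $\kappa$ and transverse momentum $k$. Let the remaining collinear quark and gluon have plus momenta $y_q$ and $y_g$, and set

$$y=y_q+y_g,\qquad x=y+\kappa,\qquad \omega=y_g+\kappa .$$

The standard splitting amplitudes take a simple form. A hard gluon $\bar a$ of helicity $+$ comes with $-\bar a/\bar k$, and a hard gluon $a$ of helicity $-$ with $-a/k$. If the emitter keeps a momentum fraction $v$, there is a further factor $1/v$ for equal helicities. For opposite helicities this factor is $1$ for a quark and $v$ for a gluon. The phase space is $(\alpha_s/2\pi)\,d|k|^2\,d\kappa/\kappa$, and the leading color factor $N_c/2$ is absorbed into $\tau$.

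**Direct term.** At large $N_c$, the hard gluon connects the gluon field to the quark across the cut. The sum over its helicities gives

$$\frac{d\kappa}{\kappa}\Big[\frac{x\,\omega}{y\,y_g}+\frac{y_g}{\omega}\Big].$$

Here $y/x=u$ and $y_g/\omega=ub'/b$. At fixed $b$ we have $d\kappa/\kappa=u\,db'/(b-b')$, and the $z^n$ moment supplies $u^{n+1}$. This gives the second line of Eq. (7).

**Crossed term.** The field $\bar A$ can itself produce the hard gluon. The quark across the cut must then produce $\bar a$, a collinear quark and a collinear gluon $A_c$. Terms with a single collinear quark of transverse momentum $l$ depend only on $k-\kappa l/y$ and integrate to zero.

Applying the splitting rules with either gluon as the emitter, and then Eq. (S4), gives the second-order fields

$$A^{(2)}=-\frac{y_g}{\omega}\frac{[\bar a,A_c]}{\bar k},\qquad \bar A^{(2)}=-\frac{\kappa^2}{y_g\omega}\frac{[\bar a,A_c]}{k},\qquad A^{-(2)}=-\frac{\kappa}{y_g\omega}[\bar a,A_c].$$

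For the leading color ordering, the quark equation becomes

$$\frac{y|k|^2}{\kappa x}\,\chi_+^{(2)}=\Big[\frac{\kappa}{y_g\omega}-\frac{y_g}{x\omega}+\frac1y\Big]\bar aA_c\chi_+ ,$$

and therefore

$$\chi_+^{(2)}=\frac{\kappa}{|k|^2}\Big[\frac{x}{y\,y_g}-\frac1\omega+\frac{\kappa}{y^2}\Big]\bar aA_c\chi_+ .\tag{S5}$$

The bracket multiplies $\sum_X\langle0|\chi_-|hX\rangle\langle hX|(A_c\chi_+)^\dagger|0\rangle$, which equals $-\Phi^*$ by reflection. It thus enters with a plus sign for $\mathrm{Im}\,\Phi$ and a minus sign for $\mathrm{Re}\,\Phi$. Setting $y=\bar bx$ and $y_g=b'y$, and including $dy_g=y\,db'$ and the moment factor $\bar b^{\,n+1}$, we obtain

$$\bar b^{\,n}\Big[\frac1{b'}+b-\frac{\bar b^2}{1-\bar b\bar b'}\Big].\tag{S6}$$

This equals the third line of Eq. (7). Two checks against published results are given below.

### III. Leading eigenvalue, spectral gap and bounds

**Eigenfunction.** We integrate the right side of Eq. (6) over $b$ with the weights $1$ and $1/b$, and record the coefficient of $\varphi_n(b')$. Let $L=\ln(1/\delta)$. The two uncut regions give:

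| Region | Weight $1$ | Weight $1/b$ |
|---|---|---|
| $b<b'$ | $L+\ln b'-1+\frac12b'(1+b')$ | $(L+\ln b')/b'+1+b'$ |
| $b>b'$ | $L+\ln(b'\bar b')-\frac12b'(1+b')$ | $[L+\ln(b'\bar b')-1]/b'+\bar b'$ |

After adding the self-energy term, the totals are $\frac12-2L$ and $(\frac12-2L)/b'+2$, respectively.

In the direct term, substitute $b=B\equiv1-u\bar b'$. In the crossed term (S6), substitute $b=1-u$. Using $B=ub'+1-u$, the two terms together give $\int_0^{1-\delta}du\,u^nI_0$ for the weight $1$ and $\int_0^{1-\delta}du\,u^nI_1$ for the weight $1/b$, where

$$I_0=\Big[\frac{u+u^2}{1-u}+\frac1{b'}-\frac{u^2}B\Big]+\Big[\frac1{b'}+1-u-\frac{u^2}{B}\Big],\qquad I_1=\frac{2}{(1-u)b'}+1-\frac{u^2}{B^2}.\tag{S7}$$

For the weight $w_n$, the terms containing $B$ form a total derivative,

$$-2\int_0^1du\,u^{n+2}\Big[\frac{n+2}{B}+\frac1{B^2}\Big]=-2\Big[\frac{u^{n+3}}{B}\Big]_0^1=-\frac2{b'} .$$

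The other integrals follow from $\int_0^{1-\delta}du\,u^m/(1-u)=L-S_m$. The regulator cancels. The coefficient of $1/b'$ and the constant term are, respectively,

$$\frac{2(n+2)}{n+1}-1-4S_n=2\gamma_n,\qquad (n+2)\Big[\frac12-S_{n+1}-S_{n+2}\Big]+\frac3{n+1}+4=(n+2)\gamma_n .$$

The total is $\gamma_nw_n(b')$, which proves Eq. (8).

The weight $1$ alone gives

$$\gamma_n-2Q_n(b'),\qquad Q_n(b)=\frac1{n+2}+J_n(b)-\frac{\bar b}{(n+1)b},\qquad J_n(b)=\int_0^1\frac{du\,u^{n+2}}{1-u\bar b}.$$

Since $1+1/b=(w_n-n)/2$, Eq. (3) implies

$$(\partial_\tau-\gamma_n^T)\,C_n=-\frac2n\int_0^1db\;t_n\varphi_n,\qquad t_n=\frac{2-n}{n+1}\Big(1+\frac1b\Big)+nQ_n .\tag{S8}$$

**Checks.** First, the large-$N_c$ moment of the published equation (S3) gives, for the left side of Eq. (S8),

$$\frac{2C_n}{n+1}+2\int_0^1 db\,\Big[\frac{2}{(n+1)b}-\frac1{n+2}-J_n\Big]\varphi_n .$$

With Eq. (3), this agrees with Eq. (S8) identically in $b$ and $n$.

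Second, the T-even kernel is obtained by reversing the sign of the second bracket in $I_0$. The weight $1$ then becomes an eigenfunction, with eigenvalue $\frac12-\frac3{n+1}-2S_n$. This is Eq. (10) of Belitsky [18], whose moment index is $n+2$.

**Spectral gap.** Define

$$\rho(b,\tau)=\frac2n\,e^{-\gamma_n\tau}w_n(b)\varphi_n(b,\tau),\qquad q(b,b')=\frac{w_n(b)\,k_n(b,b')}{w_n(b')}\ge0 .$$

Using the eigenvalue relation to eliminate the self-energy term, Eq. (6) becomes

$$\partial_\tau\rho(b)=\int_0^1db'\,\big[q(b,b')\rho(b')-q(b',b)\rho(b)\big].\tag{S9}$$

We regulate the singularity at $b=b'$ by capping $q$ at a large constant. This leaves the limiting equation unchanged, because on a smooth test function $f$ only the convergent integral $\int db\,q(b,b')[f(b)-f(b')]$ appears. The estimates below do not depend on the cap.

Equation (S9) preserves positivity and conserves $\int db\,\rho=H_n(\mu_0)$. By Eq. (3),

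$$C_n=-e^{\gamma_n\tau}\int_0^1db\,\eta\,\rho,\qquad \eta(b)=\frac{1+b}{2+(n+2)b}\in\Big[\frac2{n+4},\frac12\Big].\tag{S10}$$

We now apply Doeblin's minorization argument [24]. Keeping only the $1+b'$ part of the crossed term gives

$$q(b,b')\ge\bar b^{\,n}\big[2+(n+2)b\big]\eta(b')\ge q_0(b)\equiv\frac{2\,\bar b^{\,n}\big[2+(n+2)b\big]}{n+4},\qquad\int_0^1db\,q_0=\Delta_n .$$

Write $q=q_0+\tilde q$ with $\tilde q\ge0$, and let $\|\rho\|=\int db\,|\rho|$. For a solution with $\int db\,\rho=0$, the $q_0$ part of Eq. (S9) equals $-\Delta_n\rho$. The $\tilde q$ part contributes

$$\int db\,db'\,\tilde q(b,b')\big[\rho(b')\,\mathrm{sgn}\,\rho(b)-|\rho(b')|\big]\le0$$

to $\partial_\tau\|\rho\|$. Hence every solution with zero integral satisfies

$$\|\rho(\tau)\|\le e^{-\Delta_n\tau}\|\rho(0)\| .\tag{S11}$$

Apply this to $\rho(\tau+\sigma)-\rho(\tau)$ for an initial probability density. It shows that $\rho(\tau)$ is Cauchy and converges to a stationary probability density $p_n$, which is unique by Eq. (S11). For a general initial condition, apply Eq. (S11) to $\rho-H_n(\mu_0)p_n$ to obtain

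$$\|\rho(\tau)-H_n(\mu_0)\,p_n\|\le2e^{-\Delta_n\tau}\|\rho(0)\| .\tag{S12}$$

Define $c_n=\int db\,\eta\,p_n$. The range of $\eta$ gives Eq. (10), and Eqs. (S10) and (S12) give

$$\big|e^{-\gamma_n\tau}C_n(\tau)+c_nH_n(\mu_0)\big|\le\frac{n}{2(n+4)}\,e^{-\Delta_n\tau}\|\rho(0)\| .$$

Substituting this into Eq. (4), with $U_n(\mu,\Lambda_F)=U_n(\mu,\mu_0)e^{-\gamma_n^T\tau}$, proves Eq. (9).

**Differential law and finite-scale bounds.** Equations (S2) and (S8) give

$$\mathcal R_n=\frac{\int db\;t_n\varphi_n}{\int db\,(1+1/b)\varphi_n}.\tag{S13}$$

Since $0\le bJ_n\le1/(n+3)$, the ratio $t_n/w_n$ is bounded. For $H_n(\mu_0)\neq0$, Eq. (S12) then shows that $\mathcal R_n$ tends to its value on the stationary solution. On that solution $C_n\propto e^{\gamma_n\tau}$, so the value is $\gamma_n-\gamma_n^T$. This proves Eq. (11).

If $\varphi_n$ has one sign, Eq. (S13) is an average of

$$\frac{2-n}{n+1}+\frac{n\,bQ_n(b)}{1+b}$$

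with a nonnegative weight. The bound on $bJ_n$ implies

$$-\frac1{n+1}\le\frac{bQ_n}{1+b}\le\frac1{1+b}\Big[\frac b{n+2}+\frac1{n+3}-\frac{\bar b}{n+1}\Big]\le\frac12\Big[\frac1{n+2}+\frac1{n+3}\Big].$$

The last step holds because the third expression is a ratio of linear functions of $b$, negative at $b=0$ and positive at $b=1$, and is therefore largest at $b=1$. This proves Eq. (14).
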